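\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}

\title{Counting hyperbolic surfaces with a given ortho spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of compact hyperbolic surfaces with totally geodesic boundary that have a common ortho spectrum. We bound the size of such a family in terms of the Euler characteristic $-n$ alone, and show that the largest has $e^{\Theta(n\log n)}$ members. For surfaces of moderate geometry we obtain the sharp count $n^{(1+o(1))n}$.
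\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
How many surfaces can have the same spectrum? For the length spectrum of closed hyperbolic surfaces of genus $g$, McKean \cite{McK} proved that the number is finite. Buser \cite{Bus} bounded it by $e^{720g^2}$, and Parlier \cite{Par} by $g^{154g}$. The large families of Brooks, Gornet and Gustafson \cite{BGG} have about $g^{c\log g}$ members, which leaves a wide gap.

For a surface with totally geodesic boundary one can use instead Basmajian's \textit{ortho spectrum}, the multiset of lengths of geodesic arcs perpendicular to the boundary at both ends. It determines the perimeter \cite{Bas} and the area \cite{Bri}. Masai and McShane \cite{MM} showed that it does not determine the surface, and proved the analogue of McKean's theorem for surfaces with one boundary component. Le Quellec \cite{LeQ} proved finiteness for any number of boundary components, and also for the simple ortho spectrum, together with generic rigidity. These finiteness theorems rest on compactness. Masai and McShane asked whether there is a bound that depends only on the topology.

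\subsection{Statement of Results}
We show that there is, and we determine the order of growth of its logarithm. Our surfaces are compact, connected and orientable, of genus $g$ with $b\geq1$ geodesic boundary components. We put $n=2g-2+b\geq 1$.

Let $N(g,b)$ be the supremum of the number of pairwise non isometric surfaces of type $(g,b)$ with a common ortho spectrum. Let $R(g,b)$ be the number of isomorphism classes of trivalent ribbon graphs of type $(g,b)$, with loops and multiple edges allowed. Define $N(n)$ and $R(n)$ in the same way, allowing all types with Euler characteristic $-n$.

\begin{thm}\label{thm.uniform}
For every type $(g,b)$,
$$\tfrac12R(g,b)\leq N(g,b)\leq (2304\,n)^{3n}R(g,b),$$
and the same inequalities hold for $N(n)$ and $R(n)$. In particular
\begin{align*}
n\log n-O(n)&\leq \log N(n)\leq 4n\log n+O(n),\\
2g\log g-O(g)&\leq \log N(g,1)\leq 8g\log g+O(g).
\end{align*}
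\end{thm}

Our second result says that, unless the geometry degenerates, the lower bound gives the true exponent. The \textit{width} of $X$ is the largest distance from a point of $X$ to $\partial X$. A \textit{spine} is a finite embedded graph whose inclusion in $X$ is a homotopy equivalence.

\begin{thm}\label{thm.sharp}
Given $K\geq1$ and $\epsilon>0$, there are $\lambda>0$ and $n_0$ with the following property. If $n\geq n_0$, then up to isometry at most $n^{\epsilon n}R(g,b)$ surfaces of type $(g,b)$ have a given ortho spectrum, width at most $K\log n$, and a spine of total length at most $\lambda n\log n$.
\end{thm}

\begin{cor}\label{cor.sharp}
Fix $K\geq10$ and consider surfaces with perimeter at most $Kn$, width at most $K\log n$, and no closed geodesic shorter than $1/K$. The largest family of such surfaces of type $(g,b)$ with a common ortho spectrum has $n^{o(n)}R(g,b)$ members, uniformly in the type. If all types are allowed, it has $n^{(1+o(1))n}$ members.
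\end{cor}

For Theorem \ref{thm.uniform} we examine the shortest ortho geodesic whose length is not yet known, an idea that comes from Parlier's interrogation of the length spectrum \cite{Par}. We show that this arc belongs to a list of at most $9n$ arcs, however short or long the curves on the surface may be. The list is a second order version of the Delaunay decomposition (cf.\ \cite{BE,Ush}). Each answer then lowers the dimension of an algebraic variety.

For Theorem \ref{thm.sharp} we show that a larger family would force growth of product sets in $\mathrm{PSL}_2(\RR)$, which the spectrum is too sparse to accommodate. We use the results of Tao \cite{Tao} and of Breuillard, Green and Tao \cite{BGT} on approximate groups, in the spirit of Bourgain and Gamburd \cite{BG}. We also use the device, known as pinning, of conditioning on a few random coordinates \cite{Mon,RT}.

\subsection{Questions, remarks, further work}
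We expect that $N(n)=n^{(1+o(1))n}$ with no geometric hypothesis, but we do not prove this. In general we only place the exponent between $1$ and $4$. The hypotheses of Theorem \ref{thm.sharp} ensure that the arcs we examine have lengths in a part of the spectrum of polynomial size. This can fail when there are many long collars. Our method also uses non simple arcs, so it gives no bound for the simple ortho spectrum.

\section{Ortho geodesics}

\subsection{Sides and hexagons}
Let $X$ be a marked hyperbolic structure on a surface $\Sigma$. Its universal cover is a convex set $\widetilde X\subset\HH$ bounded by a locally finite family of geodesics, called \textit{sides}. Ortho geodesics correspond to $\pi_1(\Sigma)$-orbits of unordered pairs of distinct sides, and the length is the distance $d(p,q)$ between the two sides. We use the marking to identify the sides, and the ortho geodesics, of different structures. The cyclic order of the sides does not depend on $X$. Two pairs are \textit{linked} if they consist of four distinct sides which alternate in this order.

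A family of disjoint simple ortho geodesics extends to a \textit{hexagon decomposition} $\cH$. This has $3n$ arcs, which cut $X$ into $2n$ right angled hexagons. A right angled hexagon is determined by three alternate edge lengths, so the lengths of the arcs of $\cH$ determine the marked structure. Passing to the dual graph shows that there are $R(g,b)$ hexagon decompositions up to orientation preserving homeomorphism.

\subsection{Identities}
Basmajian's identity \cite{Bas} states that $\ell(\partial X)$ is the sum of $2\log\coth(\ell(\alpha)/2)$ over the oriented ortho geodesics $\alpha$. As $\log\coth(\ell/2)\geq e^{-\ell}$, it gives
\begin{equation}\label{eq.count}
\#\{\alpha:\ell(\alpha)\leq t\}\leq \ell(\partial X)\,e^{t}.
\end{equation}

\begin{lem}\label{lem.four}
Let $p,q,r,s$ be distinct sides.
\begin{enumerate}
\item The distance $d(p,q)$ is determined by the other five distances between these sides and by their cyclic order.
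\item The six numbers $x_{ij}=\cosh d(i,j)$ satisfy a universal polynomial equation of degree $4$. This equation is quadratic in $x_{pq}$, with leading coefficient $x_{rs}^2-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the positions of $r$ and $s$. The common perpendiculars of $p,r,s$ cut out a right angled hexagon. So $d(p,r)$ and $d(p,s)$ determine $p$ up to reflection in the common perpendicular of $r$ and $s$, and the cyclic order selects one of the two positions. The same holds for $q$. This proves (1).

In the hyperboloid model, the inward unit normals of the four sides lie in $\RR^{2,1}$. Their Gram matrix is therefore singular. It has diagonal entries $1$ and off diagonal entries $-x_{ij}$, and expanding its determinant gives (2).
\end{proof}

\section{Geometry of critical ortho geodesics}

This section shows that the first place where ortho isospectral structures disagree can be found in a short list. Discs are closed discs in $\HH$, and need not be contained in $\widetilde X$.

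\begin{defn}
Let $U$ be the disc having the common perpendicular of two sides $p,q$ as a diameter. The pair $\{p,q\}$, and its ortho geodesic, is \emph{critical} if any two distinct sides $r,s\notin\{p,q\}$ that meet $U$ satisfy $d(r,s)\geq d(p,q)$.
\end{defn}

\begin{lem}\label{lem.first}
Let $\cF$ be a set of at least two marked structures on $\Sigma$ with the same ortho spectrum. There is $t>0$ such that every $X\in\cF$ has a critical ortho geodesic of length $t$ whose length is not constant on $\cF$.
\end{lem}

\begin{proof}
Say that an ortho geodesic \textit{varies} if its length is not constant on $\cF$. Some ortho geodesic varies, since marked lengths determine the structure. Remove the lengths of all the others from the spectrum. Multiplicities are finite, so what remains is the same multiset for every $X\in\cF$. Let $t$ be its least element.

Given $X$, let $\{p,q\}$ be a varying pair at distance $t$, with disc $U$. If the pair is not critical, two other sides $r,s$ meet $U$ and satisfy $d(r,s)<t$. The only point of $U$ at distance $t$ from the foot on $p$ is the foot on $q$. Thus $d(p,r),d(p,s)<t$, and likewise $d(q,r),d(q,s)<t$. None of these five distances varies. By Lemma \ref{lem.four}(1) neither does $d(p,q)$, a contradiction.
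\end{proof}

Call $\{p,q\}$ \textit{clear} if some disc is tangent to $p$ and $q$ and meets no other side. Call $r$ a \textit{witness} for $\{p,q\}$ if some disc is tangent to $p$ and $q$, has a point of $r$ in its interior, and meets no fourth side.

\begin{lem}\label{lem.discs}
\begin{enumerate}
\item A critical pair is clear or has a witness.
\item If $r$ is a witness for $\{p,q\}$, then $\{p,r\}$ and $\{q,r\}$ are clear.
\item Two clear pairs are not linked. Neither are two pairs with a common witness.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that a disc is tangent to $p$, $q$ and a third side $s$. At its centre, the gradients of the distances to these sides are three distinct unit vectors, hence affinely independent. We can therefore move the centre slightly so that its distances to $p$ and $q$ stay equal and become smaller than its distance to $s$. This gives a disc that is tangent to $p$ and $q$, misses $s$, and meets no new side.

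Now let $\{p,q\}$ be critical. Any two other sides that meet $U$ must be tangent to it at antipodal points. So there are at most two, and if there are two we move the disc off one of them. If the disc then meets a third side only tangentially, we move it off that side too.

(2) Shrink the disc, keeping it tangent to $p$ at the same point, until it is tangent to $r$. The new disc misses $q$, so $\{p,r\}$ is clear. The same argument applies to $\{q,r\}$.

(3) Suppose that $\{p,q\}$ and $\{p',q'\}$ are linked. In either case, there is a disc $U$ that meets $p,q$ and misses $p',q'$, and a disc $U'$ that does the reverse. Join $p\cap U$ to $q\cap U$, and $p'\cap U'$ to $q'\cap U'$, by geodesic segments. These lie in $\widetilde X$, so they cross. On the hyperboloid, $U=\{\phi\leq1\}$ and $U'=\{\phi'\leq 1\}$ for linear forms $\phi,\phi'$. The form $\phi-\phi'$ is negative at the ends of the first segment, hence all along it. It is likewise positive along the second. This is a contradiction.
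\end{proof}

Let $\cH$ be a hexagon decomposition, and choose one side $r$ over each boundary component. The sides joined to $r$ by lifts of arcs of $\cH$ form a sequence $(p_i)_{i\in\ZZ}$, ordered along $r$. Each pair $\{p_i,p_{i+1}\}$ is also a lift of an arc of $\cH$. A generator of the stabiliser of $r$ shifts the indices by some $k=k_r\geq 1$, and $\sum_r k_r=6n$.

A \textit{pattern} consists of $\cH$ and, for each chosen $r$, a residue $i_0$ modulo $k$ and a triangulation of the polygon with vertices $i_0,\dots,i_0+k$. For $k=1$ there is nothing to choose. The $k-1$ edges $[i,j]$ of this triangulation with $j-i\geq2$ are called \textit{chords}, and each represents the ortho geodesic $\{p_i,p_j\}$. The \textit{list} $E$ of the pattern is the disjoint union of $\cH$ and the set of all chords. Thus $|E|\leq 9n$.

There are $\binom{2k-2}{k-1}\leq4^k$ choices at $r$, by the Catalan formula. So there are at most $4^{6n}R(g,b)$ patterns up to homeomorphism.

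\begin{prop}\label{prop.pattern}
For every $X$ there is a pattern whose list contains all the critical ortho geodesics of $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.discs}(3), the clear pairs project to disjoint simple ortho geodesics. Extend these to a hexagon decomposition $\cH$. By Lemma \ref{lem.discs}(2), a pair with witness $r$ has the form $\{p_i,p_j\}$. The corresponding intervals $[i,j]$ do not cross, and their set is invariant under translation by $k$. Hence they have length at most $k$.

Let $i_0$ be the left end of a longest interval, or any index if there are no intervals. No interval contains $i_0$ in its interior, so each has a translate in $[i_0,i_0+k]$. Extend these translates to a triangulation. The result follows from Lemma \ref{lem.discs}(1).
\end{proof}

\section{Rigidity in general: a uniform bound}

We now prove the upper bounds in Theorem \ref{thm.uniform}. We use B\'ezout's inequality \cite{Hei}: if an irreducible complex affine variety $V$ is intersected with a hypersurface of degree $D$, the degrees of the components add up to at most $D\deg V$.

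Fix a spectrum and a pattern with list $E$. Let $\cF$ be the set of marked structures that have this spectrum and all of whose critical ortho geodesics appear in $E$. Embed $\cF$ in $\CC^E$ by the coordinates $x_\alpha=\cosh\ell(\alpha)$.

\begin{lem}\label{lem.variety}
Every irreducible variety $V\subset\CC^E$ satisfies
$$|\cF\cap V|\leq(9n)^{\dim V}\deg V.$$
\end{lem}

\begin{proof}
We use induction on $\dim V$. There is nothing to prove if $|\cF\cap V|\leq1$, and this covers dimension $0$. Otherwise, apply Lemma \ref{lem.first} to $\cF\cap V$. Every point of this set lies on a hyperplane $x_\alpha=\cosh t$, where $t$ is fixed, $\alpha\in E$, and $x_\alpha$ is not constant on $V$. There are at most $9n$ such hyperplanes. Each meets $V$ in components of dimension $\dim V-1$ and total degree at most $\deg V$. Apply the inductive hypothesis to these components.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm.uniform}]
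A chord $[i,j]$ at $r$ is an edge of a triangle $i<m<j$ of the triangulation. Apply Lemma \ref{lem.four}(2) to $p_i,p_j,r,p_m$. This gives an equation of degree at most $4$ that is quadratic in the coordinate of the chord. Its leading coefficient is $x_\alpha^2-1$ for some $\alpha\in\cH$, and its other variables belong to $\cH$ or to shorter chords.

There are at most $6n$ such equations. Their zero set contains $\cF$, and its irreducible components have total degree at most $4^{6n}$. On the Zariski open subset where $x_\alpha^2\neq1$ for all $\alpha\in\cH$, we can solve the equations in order of the length $j-i$. So the projection of this subset to $\CC^{\cH}$ has finite fibres. Every component that meets $\cF$ therefore has dimension at most $3n$, and Lemma \ref{lem.variety} gives $|\cF|\leq4^{6n}(9n)^{3n}$.

By Proposition \ref{prop.pattern}, every surface with the given spectrum can be marked so as to belong to one of at most $4^{6n}R(g,b)$ such sets $\cF$. Hence
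$$N(g,b)\leq 4^{12n}(9n)^{3n}R(g,b)=(2304\,n)^{3n}R(g,b).$$
Summing over the types gives the bound for $N(n)$.
\end{proof}

\section{Surfaces with moderate geometry}

Put $G=\mathrm{PSL}_2(\RR)$. A \textit{connection} $\omega$ on a finite connected graph $\Gamma$ assigns an element of $G$ to each oriented edge, with inverse elements on opposite orientations. It extends multiplicatively to paths. It is \textit{faithful} if its holonomy $\pi_1(\Gamma)\to G$ is injective.

\begin{prop}\label{prop.connections}
For every $\epsilon\in(0,1)$ there are $k$, $\delta>0$ and $M_0$ with the following property. Let $\Gamma$ have $v$ vertices and $m$ edges, with $v\leq\delta m$. Let $\cG\subset G$ have at most $M$ elements, with $M\geq M_0$. Then at most $M^{\epsilon m}$ faithful connections satisfy $\omega(\sigma)\in\cG$ for all paths $\sigma$ with between $1$ and $k$ edges.
\end{prop}

We prove this in Paragraph \ref{par.connections} and apply it in Paragraph \ref{par.sharp}.

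\subsection{Approximate groups}
The centraliser of a nontrivial element of $G$ is a one-parameter subgroup. Distinct one-parameter subgroups meet trivially, and their normalisers are solvable. By a \textit{coset} we mean a left coset of a one-parameter subgroup. It is also a right coset of a conjugate subgroup. Two distinct cosets have at most one point in common.

\begin{lem}\label{lem.approx}
There is an absolute constant $C\geq1$ with the following property. Let $L\geq2$, and let $A,B,S\subset G$ have at most $\nu$ elements each, where $\nu\geq1$. Suppose that at least $\nu^2/L$ pairs $(x,y)\in A\times B$ satisfy $xy\in S$. Then some coset contains at least $L^{-C}\nu$ elements of $A$. The same holds for $B$.
\end{lem}

\begin{proof}
An $L$-approximate group is a finite symmetric set $Q\ni1$ such that $QQ$ is covered by $L$ translates of $Q$. We use two known results.
\begin{itemize}
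\item Suppose that $xy=x'y'$ has at least $(|A||B|)^{3/2}/L$ solutions with $x,x'\in A$ and $y,y'\in B$. Then a left translate of some $L^{O(1)}$-approximate group contains at least $L^{-O(1)}|A|$ elements of $A$ \cite[\S5]{Tao}.
\item An $L$-approximate group in $\mathrm{GL}_3(\CC)$ is covered by $L^{O(1)}$ left cosets of a nilpotent subgroup \cite[Theorem 2.5]{BGT}.
\end{itemize}
In our case $|A|\geq\nu/L$, and by Cauchy--Schwarz there are at least $\nu^3/L^2$ solutions. View $G$ as $\mathrm{SO}_0(2,1)\subset\mathrm{GL}_3(\CC)$. The two results put $L^{-O(1)}\nu$ elements of $A$ in one left coset of a nilpotent subgroup of $G$. A nontrivial nilpotent subgroup has nontrivial centre, so it lies in a one-parameter subgroup. For $B$, take inverses.
\end{proof}

\subsection{Counting connections}\label{par.connections}

\begin{proof}[Proof of Proposition \ref{prop.connections}]
Set
$$\eta=\epsilon/16,\quad\theta=\eta/3,\quad\kappa=\theta/(10C),\quad J=\lceil18/(\kappa\eta)\rceil,\quad k=2^J.$$
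Choose $\delta$ so that $\delta J^3\leq\epsilon/2$ and $(4/\eta+k)\delta<\eta$. In this proof, logarithms, entropy $H$ and mutual information $I$ are taken to base $M$. The symbol $o(1)$ refers to $M\to\infty$, uniformly in $\Gamma$ and $\cG$.

Let $\cF$ be the set of connections to be counted, which we may assume nonempty. Choose $\omega$ uniformly in $\cF$. Then $H(\omega(\sigma))\leq1$ for every path $\sigma$ with at most $k$ edges. Random paths are taken from the stationary simple random walk on $\Gamma$, independently of $\omega$. Each step of this walk is uniform among the $2m$ oriented edges.

\medskip
\textit{Step 1: pinning.}
For every vertex $u$, every $0\leq j<J$ and every $1\leq i\leq J^2$, choose independently a random path $\tau_{u,j,i}$ with $2^j$ steps starting at $u$. Let $Z_i$ list the values of $\omega$ on the paths with third index at most $i$. For any choice of these paths, and any path $\sigma$ with $2^j$ steps ending at $u$, the chain rule gives
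$$\sum_{i=0}^{J^2-1}I\big(\omega(\sigma);\omega(\tau_{u,j,i+1})\mid Z_i\big)\leq H(\omega(\sigma))\leq1.$$
Average over $\sigma$ and the chosen paths, and sum over $j$. It follows that we can fix an index $i$ and the paths defining $Z=Z_i$ so that
$$H(Z)\leq vJ^3,\qquad \sum_{j<J}I_j\leq1/J.$$
Here $I_j$ is the average of $I(\omega(\sigma);\omega(\tau)\mid Z)$ over consecutive random paths $\sigma,\tau$ with $2^j$ steps each.

Let $h_j\in[0,1]$ be the average of $H(\omega(\sigma)\mid Z)$ over random paths with $2^j$ steps. Then
$$\log|\cF|\leq H(Z)+mh_0\leq(\epsilon/2+h_0)m.$$
So it suffices to derive a contradiction from $h_0>\epsilon/2=8\eta$.

For random elements $x,y$ of $G$ we have
$$H(xy\mid Z)\geq H(x\mid y,Z)=H(x\mid Z)-I(x;y\mid Z).$$
Thus $h_{j+1}\geq h_j-I_j$, and so $h_j\geq7\eta$ for all $j$. Since $h_J-h_0\leq1$, we can fix $j<J$ with $h_{j+1}-h_j\leq1/J$. From now on, random paths have $2^j$ steps.

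\medskip
\textit{Step 2: pointwise estimates.}
For consecutive random paths $\sigma,\tau$, put $x=\omega(\sigma)$, $y=\omega(\tau)$ and $z=xy$. Write $\iota(\cdot)$ for minus the logarithm of the probability of the observed value, conditional on the paths and on $Z$. Note that $\iota(x)$ depends only on $\sigma$, $Z$ and $x$. Consider the three quantities
$$\iota(x)+\iota(y)-\iota(x,y),\quad \iota(z)+\iota(y)-\iota(x,y),\quad \iota(z)+\iota(x)-\iota(x,y).$$
The first has mean $I_j$, and the other two have mean $h_{j+1}-h_j+I_j$. All three means are at most $2/J$.

Any two of $x,y,z$ determine the third. So each quantity $D$ has the form $\log\big(P(a,a')/(P(a)P(a'))\big)$, and therefore $\Pr(D\leq-t)\leq M^{-t}$ for $t>0$. Hence the mean of $|D|$ is at most $2/J+o(1)\leq3/J$. Call the pair \textit{regular} if all three quantities have absolute value at most $\kappa$. This fails with probability at most $9/(J\kappa)\leq\eta/2$. For a regular pair, any two of $\iota(x),\iota(y),\iota(z)$ differ by at most $2\kappa$.

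Let $\cE$ be the event that the pair is regular and $\iota(x),\iota(y)\in[\eta,3]$. Take three consecutive random paths $\sigma_1,\sigma_2,\sigma_3$. The variable $\iota(\omega(\sigma_2))$ has mean at least $7\eta$, and exceeds $1+t$ with probability at most $M^{-t}$. So it lies in $[2\eta,2]$ with probability at least $5\eta-o(1)$. Consequently
\begin{equation}\label{eq.triple}
\Pr\big(\cE\text{ holds for both }(\sigma_1,\sigma_2)\text{ and }(\sigma_2,\sigma_3)\big)\geq4\eta-o(1).
\end{equation}

\textit{Step 3: heavy cosets.}
Given $\sigma$ and $Z$, call a coset \textit{heavy} for $\sigma$ if the values of $\omega(\sigma)$ in it with $\iota\geq\eta$ have total conditional probability at least $M^{-\theta}$. For large $M$ there are at most $2M^\theta$ heavy cosets. Indeed, distinct cosets share at most one point, so a union of $\lceil2M^\theta\rceil$ heavy cosets would have probability at least $2-O(M^{2\theta-\eta})>1$.

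We claim that, outside an event of probability $o(1)$, the event $\cE$ implies:
\begin{enumerate}
\item[(a)] $x$ lies in a heavy coset for $\sigma$, and $y$ lies in a heavy coset for $\tau$;
\item[(b)] whenever $xT$ and $T'y$ are such cosets, $T=T'$.
\end{enumerate}
To prove the claim, condition on $\sigma$, $\tau$ and $Z$.

For (a), fix $a\in[\eta,3]$. Let $A$ be the set of values of $x$ that lie in no heavy coset and have $\iota(x)\in[a,a+\kappa]$. Let $B$ and $S$ be the sets of values of $y$ and $z$ with $\iota\leq a+3\kappa$. Each of the three sets has at most $\nu=M^{a+3\kappa}$ elements. If $\cE$ holds and $x\in A$, then $y\in B$, $z\in S$ and $\iota(x,y)\geq2a-3\kappa$.

Suppose that this event has probability at least $M^{-\kappa}$. Then it contains at least $M^{2a-4\kappa}=\nu^2M^{-10\kappa}$ pairs $(x,y)$. By Lemma \ref{lem.approx}, some coset contains at least $M^{-\theta}\nu$ elements of $A$. Each has probability at least $M^{-a-\kappa}$, so this coset is heavy, contrary to the definition of $A$. The event therefore has probability less than $M^{-\kappa}$. A bounded number of intervals $[a,a+\kappa]$ cover $[\eta,3]$, and the same argument applies to $y$. This proves (a).

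For (b), if $T\neq T'$ then multiplication is injective on $xT\times T'y$. So each value of $z$ comes from at most $4M^{2\theta}$ pairs that violate (b). On $\cE$ we have $\iota(x,y)\geq\iota(z)+\eta-\kappa$. Summing over $z$, these pairs have total probability at most $4M^{2\theta-\eta+\kappa}=o(1)$. This proves the claim.

\medskip
\textit{Step 4: a contradiction on the tree.}
For each $\omega$ and $\sigma$, select a heavy coset containing $\omega(\sigma)$ if there is one. Write it as $T^-(\sigma)\,\omega(\sigma)=\omega(\sigma)\,T^+(\sigma)$. By \eqref{eq.triple} and the claim, we can fix one $\omega\in\cF$ for which
$$T^+(\sigma_1)=T^-(\sigma_2)\quad\text{and}\quad T^+(\sigma_2)=T^-(\sigma_3)$$
hold with probability at least $2\eta$ over the paths.

Call $T$ \textit{popular} at a vertex $u$ if, with probability at least $\eta/2$, a random path starting at $u$ has $T^-=T$. Call it popular also if, with probability at least $\eta/2$, a random path ending at $u$ has $T^+=T$. At most $4/\eta$ subgroups are popular at each vertex. Conditioning on $\sigma_2$ and using the Markov property, we find that with probability at least $\eta$,
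\begin{equation}\label{eq.popular}
\begin{gathered}
T^-(\sigma_2)\text{ is popular at the start of }\sigma_2,\\
\text{and }T^+(\sigma_2)\text{ is popular at its end.}
\end{gathered}
\end{equation}

Let $\widetilde\Gamma$ be the universal covering tree. Choose a map $f$ from its vertices to $G$ such that $f(u')=f(u)\omega(\sigma)$ whenever a lift of $\sigma$ runs from $u$ to $u'$. Attach to $u$ the subgroups $f(u)Tf(u)^{-1}$, where $T$ is popular at the image of $u$. This assignment is equivariant, with $\pi_1(\Gamma)$ acting on subgroups by conjugation through the holonomy. If \eqref{eq.popular} holds, then some subgroup is attached to both ends of a lift of $\sigma_2$.

Since $\omega$ is faithful, the stabiliser of a one-parameter subgroup is a solvable subgroup of the free group $\pi_1(\Gamma)$. It is thus trivial or infinite cyclic, and fixes a vertex or an end of $\widetilde\Gamma$. So we can assign equivariantly to every one-parameter subgroup $T$ a vertex or end $\xi(T)$. Whenever $T$ is attached to $u\neq\xi(T)$, mark the oriented edge that leaves $u$ towards $\xi(T)$. The marking descends to $\Gamma$, where at most $4v/\eta$ oriented edges are marked.

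Suppose that $T$ is attached to both ends of a nontrivial path in $\widetilde\Gamma$ without backtracking. Then the first edge or the reversed last edge points towards $\xi(T)$, and so is marked. A random path backtracks at a given step with probability $v/2m$. Therefore \eqref{eq.popular} has probability at most
$$2\cdot\frac{4v/\eta}{2m}+\frac{kv}{2m}\leq(4/\eta+k)\delta<\eta.$$
This is the desired contradiction.
\end{proof}

\subsection{The sharp exponent}\label{par.sharp}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
We may assume that $\epsilon<1$. Put $c=20K+41$ and $M=n^c$. Let $k$ and $\delta$ be given by Proposition \ref{prop.connections} for $\epsilon/(4c)$, and decrease $\delta$ so that $\delta\leq\epsilon/8$. Set $\lambda=\delta/(2k)$ and take $n$ large. Let $X$ be one of the surfaces to be counted, with a spine $Y$ of length at most $\lambda n\log n$.

\medskip
\textit{The graph.}
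Put $s=(\log n)/k$, and choose a maximal $s$-separated set $V\subset Y$ for the path metric of $Y$. If $|V|\geq2$, the open balls of radius $s/2$ about its points are disjoint and each has length at least $s/2$. So $v=|V|\leq\delta n$.

Make the points of $V$ vertices of $Y$. Choose a spanning forest, rooted at $V$, that joins each vertex to a nearest point of $V$ by a shortest path. Every point of $Y$ is within $s$ of $V$, so every edge of $Y$ has length at most $2s$. Contracting the forest gives a ribbon graph $\Gamma$ of type $(g,b)$, with vertex set $V$ and $m=n+v\leq2n$ edges. Each of its edges represents a path in $X$ of length at most $4s$.

We count the possible graphs $\Gamma$. Contracting a spanning tree gives a ribbon graph with one vertex. Any such graph is obtained from a trivalent one by contracting some of its $3n$ edges, so there are at most $8^nR(g,b)$ of them. We recover $\Gamma$ by $v-1$ vertex splittings, each specified by two of at most $4n$ corners. The number of possibilities is thus at most
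$$8^n(4n)^{2\delta n}R(g,b)\leq n^{\epsilon n/2}R(g,b).$$

\textit{The connection.}
Let $W\leq K\log n$ be the width. Every $u\in\widetilde X$ is within $2W+1$ of two distinct sides. To see this, let $p$ be a nearest side, and follow the perpendicular from $p$ through $u$ for a distance $W+1$. Either it meets another side, or it ends at a point within $W$ of another side.

Choose equivariantly such an ordered pair of sides for every lift $u$ of a point of $V$. The pair determines a unit tangent vector, namely the initial vector of its common perpendicular. Identifying $G$ with the unit tangent bundle of $\HH$, we obtain $f(u)\in G$. For a path $\sigma$ in $\Gamma$ with a lift from $u$ to $u'$, put $\omega(\sigma)=f(u)^{-1}f(u')$. This defines a connection whose holonomy is conjugate to the Fuchsian representation of $X$. In particular $\omega$ is faithful, and $(\Gamma,\omega)$ determines $X$ up to isometry.

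Suppose that $\sigma$ has at most $k$ edges, so that $d(u,u')\leq4\log n$. The sides $p,q$ chosen at $u$ and $p',q'$ chosen at $u'$ are then at mutual distances at most $(4K+6)\log n$. Let $\cD$ be the set of values of the spectrum up to this bound. The boundary of $X$ is homotopic to the boundary cycles of $Y$, so $\ell(\partial X)\leq2\ell(Y)$. By \eqref{eq.count}, $|\cD|\leq n^{4K+8}$.

In the frame $f(u)$, the positions of $p$ and $q$ are determined by $d(p,q)\in\cD$. Each of $p',q'$ either equals $p$ or $q$, or is determined up to two choices by its distances to them. Hence $\omega(\sigma)$ lies in a set $\cG$ that depends only on $\cD$ and satisfies
$$|\cG|\leq|\cD|\,(2|\cD|^2+2)^2\leq M.$$
By Proposition \ref{prop.connections}, each $\Gamma$ carries at most $M^{\epsilon m/(4c)}\leq n^{\epsilon n/2}$ such connections. Multiplying by the number of graphs proves the theorem.
\end{proof}

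\begin{lem}\label{lem.spine}
If $\ell(\partial X)\leq Kn$ and $X$ has no closed geodesic shorter than $1/K$, then $X$ has a spine of length $O_K(n)$.
\end{lem}

\begin{proof}
Attach funnels to $X$, put $r=1/(20K)$, and choose a maximal $r$-separated subset of $X$. The $r$-neighbourhood of $X$ has area $O_K(n)$, so this set has $O_K(n)$ points. Join any two of them at distance at most $3r$ by the shortest segment. Each point has boundedly many neighbours. The union of the segments is thus a connected graph in $X$ of length $O_K(n)$, once crossings are counted as vertices.

This graph carries $\pi_1(X)$: cut a loop into arcs of length at most $r$ and move the ends of each arc to nearest points of the set. If a complementary region is a disc, delete an edge that separates it from a different region. The graph remains connected and still carries $\pi_1(X)$. When no discs remain, it is a spine.
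\end{proof}

\section{Covers and the spectra}

Masai and McShane \cite{MM} observed that regular covers of a surface with the same degree have the same ortho spectrum. We apply this idea to covers, not necessarily regular, of an orbifold.

The regular right angled hexagon has edge length $a$, where $\cosh a=2$. Given a trivalent ribbon graph $\Gamma$ with $2n$ vertices, take one such hexagon for each vertex. Glue them along alternate edges, called \textit{seams}, as $\Gamma$ prescribes. The result is a hyperbolic surface $X_\Gamma$ of the same type as $\Gamma$.

\begin{prop}\label{prop.lower}
The ortho spectrum of $X_\Gamma$ depends only on $n$. If $X_\Gamma$ and $X_{\Gamma'}$ are isometric, then $\Gamma'$ is isomorphic to $\Gamma$ or to its mirror image.
\end{prop}

\begin{proof}
All these surfaces have the same universal cover, with the same tiling by hexagons. The group $\Lambda$ of orientation preserving symmetries of the tiling acts simply transitively on the pairs consisting of a hexagon and one of its seams. So $\pi_1(X_\Gamma)$ has index $6n$ in $\Lambda$.

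An element of $\Lambda$ that preserves each of two sides fixes their common perpendicular pointwise, and is trivial. Each $\Lambda$-orbit of ordered pairs of distinct sides therefore splits into exactly $6n$ orbits of $\pi_1(X_\Gamma)$. Each ortho geodesic accounts for two of the latter orbits. This proves the first statement.

Suppose that two sides $p,q$ are not joined by a seam. Then $q$ is separated from $p$ by the seam opposite to $p$ in one of the hexagons along $p$. By the right angled pentagon formula, this seam is at distance $w$ from $p$, where $\cosh w=\sinh^2a=3$. Thus $d(p,q)>a$, and the seams are exactly the shortest ortho geodesics. Every isometry preserves them, which proves the second statement.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.uniform}]
Proposition \ref{prop.lower} gives $N(g,b)\geq R(g,b)/2$ and $N(n)\geq R(n)/2$. For the asymptotic statements we use
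$$\frac{(2n-1)!!}{6n}\leq R(n)\leq\frac{6n\,(6n-1)!!}{3^{2n}(2n)!}.$$
For the left inequality, take a rooted cycle with $2n$ vertices. Put the remaining half edges on one side of it and pair them arbitrarily. Each ribbon graph arises at most $6n$ times. For the right inequality, pair the half edges of $2n$ labelled trivalent vertices in all possible ways. The relabelling group has order $3^{2n}(2n)!$, and a connected ribbon graph has at most $6n$ automorphisms. Stirling's formula now gives $\log R(n)=n\log n+O(n)$.

When $b=1$, the number of rooted trivalent ribbon graphs is
$$\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}$$
by \cite{WL}. Hence $\log R(g,1)=2g\log g+O(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.sharp}]
The upper bounds follow from Theorem \ref{thm.sharp} and Lemma \ref{lem.spine}. The surfaces $X_\Gamma$ have perimeter $6na<10n$ and bounded width. Every closed geodesic on them crosses a hexagon from one seam to another, and so has length at least $a>1$. They therefore satisfy the hypotheses for large $n$, and Proposition \ref{prop.lower} gives the matching lower bounds.
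\end{proof}

\end{document}
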